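\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}

\title{All Fano 4-fold quiver moduli from subspace quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

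\begin{document}
\maketitle

\begin{abstract}
We determine all smooth Fano fourfolds which are moduli spaces of representations of a subspace quiver, with no assumption on the dimension vector or the stability parameter. There are exactly 62, and 41 of them arise from moduli spaces containing a stable point. In the amply stable canonical setting there are exactly six: the four found by Belmans and Reineke under a hypothesis on the dimension vector, and two more of Picard rank~5. These are obtained from $\PP^4$ by blowing up four planes, respectively three points and a cubic scroll through them. The proof embeds the moduli space in a Nakajima quiver variety, where one can reflect at every vertex.
\end{abstract}

\section{Introduction}
In \cite{BR} Belmans and Reineke study Fano fourfolds among the GIT quotients
\[
\M^\Theta(e_1,\dots,e_m;d)=\bigl(\Gr(e_1,d)\times\dots\times\Gr(e_m,d)\bigr)/\!/_\Theta\PGL_d,
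\]
that is, among the moduli spaces for the $m$-subspace quiver with dimension vector $\bd=(e_1,\dots,e_m;d)$. They take the canonical stability parameter, which is then dropped from the notation, and require that it lies on no wall and that $\bd$ is amply stable. They also assume that reflections at sinks and sources carry $\bd$ into the fundamental domain, and find four varieties. Without this last assumption their computer experiments produce a great many dimension vectors and suggest unexplained isomorphisms between the moduli spaces, and the classification is left open \cite[\S4.2]{BR}. The fundamental domain is also the limit of the reduction methods of Domokos \cite{Dom}.

We remove all of these assumptions.

\begin{alphatheorem}\label{thm:all}
Up to isomorphism, exactly $62$ smooth Fano fourfolds are moduli spaces of semistable representations of a subspace quiver. They are
\begin{enumerate}
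\item the $41$ varieties in Tables~\ref{tab:stars} and~\ref{tab:toric}, which are those isomorphic to such a moduli space with a stable point;
\item the $23$ products $\PP^1\times\PP^3$, $\PP^1\times\Bl_{\rm pt}\PP^3$ and $S\times S'$, where $S$ and $S'$ are del Pezzo surfaces of degree at least $5$.
\end{enumerate}
The two lists have only $\PP^2\times\PP^2$ and $(\PP^1)^4$ in common.
\end{alphatheorem}

In the setting of \cite{BR}, the assumption on the fundamental domain turns out to exclude precisely two varieties.

\begin{alphatheorem}\label{thm:six}
Let $\bd$ be a dimension vector for a subspace quiver with $\langle\bd,\bd\rangle=-3$. Suppose that $\Theta_\can$-semistability agrees with $\Theta_\can$-stability and that $\bd$ is $\Theta_\can$-amply stable. Then $\M(\bd)$ is isomorphic to exactly one of
\begin{equation}\label{eq:six}
\M(1^7;2),\quad\M(1^5,2;3),\quad\M(1^4,2^2;3),\quad\M(1,2^4;4),\quad\M(1,3^4;5),\quad\M(1,2,3^3;5),
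\end{equation}
and all six satisfy the hypotheses. The last two, which are not in \cite{BR}, have Picard rank $5$ and finite automorphism groups. Moreover:
\begin{enumerate}
\item $\M(1,3^4;5)$ is the graph of the map $\PP^4\dashrightarrow(\PP^1)^4$ given by projecting from four general planes.
\item $\M(1,2,3^3;5)$ is the blowup of the Fano model of $\Bl_3\PP^4$ along the transform of a general cubic scroll through the three points.
\end{enumerate}
\end{alphatheorem}

Both theorems rest on the following reduction, which needs no Fano hypothesis.

\begin{alphatheorem}\label{thm:reduction}
Let $X$ be a smooth moduli space for a subspace quiver which has a stable point and dimension $2\le n\le4$. Then $X\cong\M^{\Theta}(\bd)$ for a generic $\Theta$, where $\bd=(1^{n+3};2)$ if $n\le3$, and $\bd$ is $(1^6;3)$ or one of the six vectors in \eqref{eq:six} if $n=4$.
\end{alphatheorem}

\begin{table}[t]
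\centering
\begin{tabular}{lllccl}
\toprule
variety & $\bd$ & boundary & $\rho$ & $\mathrm h^0(\mathrm T)$ & remark\\
\midrule
$\mathsf A_s$, $0\le s\le6$ & $(1^7;2)$ & $s$-star & $7-s$ & $4s$ & $\mathsf A_6=\PP^4$\\
$\mathsf A_\triangle$ & & triangle & 4 & 12 & $(\PP^1)^4$\\
$\mathsf B_s$, $0\le s\le5$ & $(1^5,2;3)$ & $s$-star at the line & $6-s$ & $3s$ & $\mathsf B_5=\Gr(2,4)$\\
$\mathsf C_s$, $0\le s\le4$ & $(1^4,2^2;3)$ & $s$-star at a line & $6-s$ & $3s$\\
$\mathsf C_2'$ & & $2$-star at a point & 4 & 6\\
$\mathsf K_s$, $0\le s\le3$ & $(1,2^4;4)$ & $s$-star & $5-s$ & $2s$\\
$\mathsf K_\triangle$ & & triangle & 2 & 6\\
$\mathsf N_s$, $0\le s\le3$ & $(1,2,3^3;5)$ & $s$-star at the line & $5-s$ & $2s$\\
$\mathsf P$ & $(1,3^4;5)$ & empty & 5 & 0\\
\bottomrule
\end{tabular}
\caption{Thirty Fano fourfolds $X_I$, defined by \eqref{eq:XI}. Lemma~\ref{lem:star} defines stars and triangles and gives a quiver for each. A $0$-star is empty.}\label{tab:stars}
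\end{table}

\begin{table}[t]
\centering
\begin{tabular}{lcc@{\qquad\qquad}lccl}
\toprule
$J$ & $\rho$ & $\mathrm h^0(\mathrm T)$ & $J$ & $\rho$ & $\mathrm h^0(\mathrm T)$ & remark\\
\midrule
$\emptyset$ & 5 & 4 & $a_1c_2$ & 3 & 13\\
$a_1$ & 4 & 8 & $c_1c_2c_3$ & 2 & 16 & $\PP^2\times\PP^2$\\
$c_1$ & 4 & 8 & $a_1c_2c_3$ & 2 & 18 & $\Bl_{\rm line}\PP^4$\\
$a_1a_2$ & 3 & 12 & $a_1b_1c_2$ & 2 & 18 & $\Bl_{\rm plane}\PP^4$\\
$a_1b_1$ & 3 & 12 & $a_1a_2c_3$ & 2 & 18 & $\PP_{\PP^2}(\mathcal O\oplus\mathcal O(1)^{\oplus2})$\\
$c_1c_2$ & 3 & 12\\
\bottomrule
\end{tabular}
\caption{Eleven toric Fano fourfolds $\mathsf T_J$, obtained by contracting the arrows $J$ of the quiver \eqref{eq:T}.}\label{tab:toric}
\end{table}

We make no claim that the individual varieties are new. The five varieties $\mathsf K_s$ and $\mathsf K_\triangle$ are the fourfolds in the five series of \cite{BR2}, and the blowup in Theorem~\ref{thm:six}(2) was shown to be Fano by Casagrande and Secci \cite{CS}.

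To prove Theorem~\ref{thm:reduction} we regard $X$ as a fixed component without negative weights in a Nakajima quiver variety. Such components go back to Hitchin's Morse theory for Higgs bundles \cite{Hit}. They were studied by Konno for hyperpolygon spaces \cite{Kon} and by \v{Z}ivanovi\'c in general \cite{Ziv}; see also \cite{NR} for fixed loci in the star-shaped case. The reflection isomorphisms of Lusztig, Maffei and Nakajima preserve such a component and move $\bd$ to the fundamental domain. There $d\le4$, and the component can be identified by linear algebra.

\paragraph{Structure of the paper}
Section~\ref{sec:moduli} fixes notation, and Section~\ref{sec:toolkit} provides tools for comparing moduli spaces in codimension one. We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:reduction} and carry out the classification in Section~\ref{sec:classification}. Section~\ref{sec:geometry} describes the two additional varieties of Theorem~\ref{thm:six}.

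\section{Quiver moduli}\label{sec:moduli}
We work over $\CC$, with the conventions of \cite{BR}. Let $Q$ be an acyclic quiver with Euler form $\langle-,-\rangle$, and let $\bd$ be a dimension vector. Vertices of dimension zero are discarded. We write $R$ for the representation space and $G=\mathrm{GL}_{\bd}/\Gm$. The characters of $G$ are the integral linear forms $\Theta$ with $\Theta(\bd)=0$. A representation is $\Theta$-semistable if $\Theta\le0$ on its subrepresentations. By \cite{King} the moduli space is
\[
\M^\Theta(\bd)=\Proj\bigoplus_{k\ge0}\CC[R]_{k\Theta}.
\]
If it has a stable point, its dimension is $n=1-\langle\bd,\bd\rangle$. For $2\le n\le4$ this forces $\bd$ to be indivisible.

We call $\Theta$ \emph{generic} if $\Theta(\be)\ne0$ for all $0<\be<\bd$, and we call $\bd$ \emph{amply stable} if the unstable locus has codimension at least two. The canonical parameter is $\Theta_\can=\langle\bd,-\rangle-\langle-,\bd\rangle$. It descends to the anticanonical bundle on any free quotient of an open subset of $R$ \cite{FRS}. We use two further known results.

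\begin{theorem}[{\cite{FRS}, \cite[Theorem B]{BBFR}, \cite{BP}, \cite{Hap}}]\label{thm:happel}
If $\Theta$ is generic and $\bd$ is amply stable, then $X=\M^\Theta(\bd)$ has Picard rank $|Q_0|-1$, and
\begin{equation}\label{eq:happel}
\mathrm h^0(X,\mathrm T_X)=1-|Q_0|+\sum_{\alpha\colon i\to j}\#\{\text{paths from $i$ to $j$}\}.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.20]{DW}; see \cite{Chi} for this form}]\label{thm:DW}
Suppose that the stable factors of a general $\Theta$-semistable representation have the distinct dimension vectors $\bd_i$, occurring $c_i$ times. Then $\M^\Theta(\bd)\cong\prod_i\operatorname{Sym}^{c_i}\M^\Theta(\bd_i)$.
\end{theorem}

The $m$-subspace quiver has sources $i_1,\dots,i_m$, each with one arrow to a common sink. An indecomposable representation with $d>0$ has injective maps, so it is a configuration of subspaces $E_k\subset V$ with $\dim E_k=e_k$ and $\dim V=d$. \emph{Points}, \emph{lines} and \emph{planes} are always meant projectively. Passing to the annihilators $E_k^\perp\subset V^*$ is called \emph{duality}. A quiver is \emph{thin} if it is given dimension one at every vertex.

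\section{A toolkit for birational models}\label{sec:toolkit}
In this section $\bd$ is indivisible. An open subset is \emph{big} if its complement has codimension at least two.

\subsection{Models and boundaries}
The group $G$ acts freely on the open set of Schur representations, those with only scalar endomorphisms. The quotient $\mathcal S(\bd)$ is a smooth algebraic space, usually not separated.

\begin{definition}
A \emph{model} of $\bd$ is a smooth projective variety $X$ together with an open embedding $X^\circ\subset\mathcal S(\bd)$ of a big open subset. Its \emph{boundary} is the set of prime divisors of $R$ which miss the preimage of $X^\circ$.
\end{definition}

For a finite set $I$ of invariant prime divisors of $R$, let $R_I$ be the complement of their union. We call $I$ \emph{contractible} if $\CC[R_I]^G=\CC$, and then put
\begin{equation}\label{eq:XI}
X_I=\Proj\bigoplus_{k\ge0}\CC[R_I]_{k\Theta_\can}.
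\end{equation}
The first lemma is in the spirit of Hu and Keel \cite{HK}.

\begin{lemma}\label{lem:model}
Every smooth $\M^\Theta(\bd)$ with a stable point is a model. Conversely, let $X$ be a model with boundary $I$. Then $I$ is contractible, and $X\cong\M^\Theta(\bd)$ for a generic $\Theta$ whose unstable divisors are those in $I$. If $X$ is Fano, then $X\cong X_I$.
\end{lemma}

\begin{proof}
For generic $\Theta'$ close to $\Theta$, the projective birational morphism $\M^{\Theta'}(\bd)\to\M^\Theta(\bd)$ is an isomorphism over a big open subset. This gives the first claim.

For the converse, let $U\subset R_I$ be the preimage of $X^\circ$; it is big in $R_I$. Since $\operatorname{Pic}U=0$ and $G$ is connected, every line bundle on $X$ is the descent $L_\Theta$ of a character, and $\mathrm H^0(X,L_\Theta)=\CC[R_I]_\Theta$. Taking $\Theta=0$ shows that $I$ is contractible, and taking multiples of $\Theta_\can$ gives the last claim.

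Now choose a generic $\Theta$ with $L_\Theta$ ample. Let $f$ be an equation of $R\setminus R_I$, of weight $w$. The section ring of $L_\Theta$ is finitely generated, so for $N\gg0$ we have $f^{(N-1)k}\CC[R_I]_{k\Theta}\subset\CC[R]$ for all $k$. Multiplication by $f^{Nk}$ therefore identifies the section ring with $\bigoplus_k\CC[R]_{k(\Theta+Nw)}$. The elements of positive degree in this ring vanish along $I$ and have no common zero in $U$. Finally, $\Theta+Nw$ is generic for $N\gg0$.
\end{proof}

\begin{lemma}\label{lem:fano}
Suppose that $\Theta_\can$ is generic and $\bd$ is $\Theta_\can$-amply stable. Then for every contractible $I$, the variety $X_I$ is a smooth Fano model with boundary $I$.
\end{lemma}

\begin{proof}
The variety $X_I$ is the GIT quotient of the affine variety $R_I$, and it is projective. A closed orbit in the semistable locus of $R_I$ has a connected reductive stabiliser, on which $\Theta_\can$ is trivial. If the stabiliser were non-trivial, the representation would have a proper direct summand on which $\Theta_\can$ vanishes, contradicting genericity. So all semistable orbits are closed and free. Hence $X_I$ is open in $\mathcal S(\bd)$, and its anticanonical bundle is ample. Every $\Theta_\can$-semistable point of $R$ lying in $R_I$ is semistable in $R_I$, so the boundary is $I$.
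\end{proof}

We say that $X$ \emph{contracts to} $Y$ if a big open subset of $Y$ is isomorphic to an open subset of $X$. In the situation of Lemma~\ref{lem:fano}, the smooth Fano varieties to which $X_I$ contracts are the $X_J$ for contractible $J\supset I$. Each divisor added to the boundary lowers the Picard rank by one.

\subsection{Charts}
An acyclic quiver with dimension vector $(Q',\bd')$ is a \emph{chart} for $I$ if the stacks $[R_I/G]$ and $[R'/G']$ have isomorphic big open substacks. In that case $I$ is contractible, and the models of $\bd'$ are the models of $\bd$ whose boundary contains $I$. In the situation of Lemma~\ref{lem:fano}, $X_I$ is a model of $\bd'$ with empty boundary, so Theorem~\ref{thm:happel} applied to $Q'$ computes its invariants.

The opposite of a chart is again a chart. We may also record a subspace $0\ne E\subsetneq V$ either by a source $E\to V$ or by a sink $V\to V/E$, since these maps drop rank only in codimension at least two. The charts below are explicit forms of Schofield's passage to perpendicular categories \cite{Sch91}. We denote a divisor and its equation by the same letter.

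If $e_k+e_l=d$, let $H_{kl}$ be the divisor where $E_k\cap E_l\ne0$. We view it as an edge between $k$ and~$l$.

\begin{lemma}\label{lem:star}
\begin{enumerate}
\item For $s\ge1$, the \emph{$s$-star} $I=\{H_{12},\dots,H_{1,s+1}\}$ at $E_1$ has the following chart. There are $s-1$ arrows $E_2\to E_1$, and each $E_k$ with $k>s+1$ is a source with one arrow to $E_1$ and one to $E_2$.
\item The \emph{triangle} $I=\{H_{12},H_{13},H_{23}\}$ has the chart with two arrows $E_k\to E_1$ for each $k>3$.
\item If $k,l,k',l'$ are distinct and $e_k=e_{k'}$, then $\{H_{kl},H_{k'l'}\}$ is not contractible.
\end{enumerate}
In (1) and (2) the chart has $m+1-|I|$ vertices, and the right-hand side of \eqref{eq:happel} is $|I|(m-3)$.
\end{lemma}

\begin{proof}
In (1) we have $V=E_1\oplus E_2$, and $E_3,\dots,E_{s+1}$ are graphs of maps $E_2\to E_1$. In (2) the subspace $E_3$ is the graph of an isomorphism, so $V=E_1\oplus E_1$. In (3), $H_{kl'}H_{k'l}/H_{kl}H_{k'l'}$ is a non-constant invariant. The two path counts are $s-m+(s-1)^2+(m-s-1)(s+1)$ and $3-m+4(m-3)$.
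\end{proof}

Next let $W,E_1,\dots,E_s$ be some of the subspaces, with $s\ge3$. Assume that the numbers $\ell_i=d-\dim W-\dim E_i$ are positive and add up to $d-\dim W$. On a big open set each $L_i=V/(W+E_i)$ has dimension $\ell_i$. Let $D(W;E_1,\dots,E_s)$ be the prime divisor where $V/W\to\bigoplus_iL_i$ is not invertible. Equivalently, some $W'\supset W$ of dimension $\dim W+1$ meets every $E_i$ non-trivially.

\begin{lemma}\label{lem:frame}
The divisor $D(W;E_1,\dots,E_s)$ has the following chart. There are $s-2$ arrows $L_i\to W$ for each $i$. Each remaining subspace $E$ gives a sink $V/E$, with one arrow from each of $W,L_1,\dots,L_s$.
\end{lemma}

\begin{proof}
Off the divisor we have $V/W=\bigoplus_iL_i$, and $E_i$ is an arbitrary lift of $\bigoplus_{j\ne i}L_j$ to $V$. So each $L_i$ comes with $s-1$ lifts. We use one of them to write $V=W\oplus\bigoplus_iL_i$. The others differ from it by maps $L_i\to W$.
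\end{proof}

Finally let $d=3$ and $m=6$, and let $[klq]$ be the divisor where three of the points are collinear. Off this divisor $V$ is the direct sum of these three points. We get a thin chart with underlying graph $K_{3,3}$, in which the other points are sources and the lines are sinks. For $(1^6;3)$ and $(1^3,2^3;3)$ all arrows go from one side of $K_{3,3}$ to the other. For $(1^5,2;3)$ we get
\begin{equation}\label{eq:T}
T\colon\qquad a\xrightarrow{a_i}i,\qquad b\xrightarrow{b_i}i,\qquad i\xrightarrow{c_i}c\qquad(i=1,2,3),
\end{equation}
and for $(1^4,2^2;3)$ we get the opposite of $T$. In a thin quiver, removing the divisor where an arrow vanishes amounts to contracting that arrow.

\section{Reduction to seven dimension vectors}\label{sec:reduction}
Let $X$ be as in Theorem~\ref{thm:reduction}. By Lemma~\ref{lem:model} it suffices to show that $X$ is a model of one of the listed vectors, and we may assume that $X=\M^\Theta(\bd)$ with $\Theta$ generic. We perturb $\Theta$ to a real form whose integral kernel is $\mathbb Z\bd$. This does not change $X$, and the condition is preserved by reflections.

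\subsection{Reflections of the doubled quiver}
The Nakajima quiver variety $\mathfrak M^\Theta(\bd)$ parametrises the $\Theta$-stable representations
\[
x_k\colon E_k\to V,\qquad y_k\colon V\to E_k,\qquad y_kx_k=0,\qquad\textstyle\sum_kx_ky_k=0
\]
of the doubled quiver. It is smooth. Its tangent space is the middle cohomology of a complex $\mathfrak g\to R\oplus R^*\to\mathfrak g^*$ which is exact elsewhere. Let $\Gm$ act by scaling the $y_k$. Then $X$ is the locus $y=0$. It consists of fixed points, and along it the tangent weights are $0$ and $1$, each with multiplicity $n$.

Let $s_i$ be the simple reflection at a vertex $i$. By \cite{Lus,Maf,Nak03}, see also \cite{SY}, for \emph{every} vertex $i$ there is an isomorphism
\begin{equation}\label{eq:reflect}
\mathfrak M^\Theta(\bd)\cong\mathfrak M^{\Theta\circ s_i}(s_i\bd).
\end{equation}
For $\Theta(\bi)<0$ it is given as follows; for $\Theta(\bi)>0$ one takes the inverse. Let $\Sigma$ be the sum of the spaces at the neighbours of $i$, and let $a\colon V_i\to\Sigma$ and $b\colon\Sigma\to V_i$ collect the arrows. Stability makes $b$ surjective. One replaces $V_i$ by $\ker b$, and $(a,b)$ by the inclusion and $ab$. Up to isomorphism this commutes with scaling all arrows by $t$. Since $(tx,ty)\cong(x,t^2y)$, the isomorphism \eqref{eq:reflect} is $\Gm$-equivariant.

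\begin{proposition}\label{prop:small}
The variety $X$ embeds in the fixed locus of some $\mathfrak M^\Theta(\bd)$, with tangent weights $0$ and $1$ of multiplicity $n$ each, where $\Theta(\bi_k)>0$ for all $k$, and $\bd$ is obtained from one of
\[
(1^{n+3};2),\qquad(1^6;3)\text{ or }(1,2^4;4)\ \text{ if }n=4,\qquad(1^2,2^3;4)\ \text{ if }n=3
\]
by replacing some of the $e_k$ by $d-e_k$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:reflect} as long as it lowers the total dimension, and discard the sources with $e_k=0$. We arrive at $2e_k\le d$ and $2d\le\sum e_k$. As in \cite[\S4.2]{BR}, we write the dimension formula as a sum of non-negative terms:
\[
\sum_ke_k(d-2e_k)+d\Bigl(\sum_ke_k-2d\Bigr)=2(n-1)\le6.
\]
If $d$ is odd, the first sum is at least $2d$, which forces $(1^6;3)$. If $d=2$ we get $(1^{n+3};2)$. If $d=4$, let $u$ be the number of $e_k$ equal to $1$, and let $v=\sum e_k-8$. Then $u+2v=n-1$ and $u\equiv v\bmod2$, so $(u,v)$ is $(1,1)$ or $(2,0)$.

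If $d\ge6$ is even, each non-zero term is at least $4$, so exactly one term is non-zero. If it is $e_k(d-2e_k)$, the vanishing of the others makes $e_k$ a multiple of $d/2$, which is absurd. If it is the last term, then all $e_k=d/2$ and that term is at least $d^2/2>6$.

Finally we reflect at each $i_k$ with $\Theta(\bi_k)<0$. This does not change $\Theta$ at the other sources.
\end{proof}

\subsection{Fixed points without negative weights}
From now on $\bd$ and $\Theta$ are as in Proposition~\ref{prop:small}. The $x_k$ are injective by stability. A point of $\mathfrak M^\Theta(\bd)$ is thus a configuration $E_k\subset V$ together with maps $\phi_k\colon V/E_k\to E_k$ such that $\sum\phi_k=0$ in $\operatorname{End}V$. Duality extends to these data by transposing the $\phi_k$. It preserves stability, with the same weights at the sources.

At a fixed point the scaling is undone by a cocharacter of $G$. This gives a grading $V=\bigoplus_aV_a$ for which the $E_k$ are graded and $\phi_k(V_a)\subset V_{a+1}$, see \cite[\S4]{Nak01}. The grading varies algebraically along $X$, so the graded dimensions are constant. The degrees which occur are consecutive because stable representations are indecomposable, and we let them start at $0$.

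For graded spaces put $\nu_w(A,B)=\sum_a\dim A_a\,(\dim B_{a+w}+\dim B_{a-w-1})$. The character of the tangent space is $\chi(t)+t\chi(t^{-1})$, where
\[
\chi=\sum_k\Hom(E_k,V/E_k)-\Hom(V,V)+1
\]
and maps from degree $a$ to degree $b$ have weight $a-b$. The coefficient of $t^{-w}$ gives
\begin{equation}\label{eq:weights}
\sum_k\nu_w(E_k,V/E_k)=\nu_w(V,V)+(n-1)\delta_{w,0}\qquad(w\ge0).
\end{equation}

\begin{lemma}\label{lem:two}
At most two degrees occur in $V$.
\end{lemma}

\begin{proof}
Suppose first that $d\ge3$ and that all $V_a$ are one-dimensional. For $w=0$ the right-hand side of \eqref{eq:weights} is $2d-2+n$, and the left-hand side is at most $\sum_k\min(e_k,d-e_k)$. This reads $8\le6$ for $d=3$, and $n+6\le n+5$ for $d=4$.

Up to duality it remains to exclude the graded dimensions $(1,2,1)$ and $(2,1,1)$. Here $m=5$ and at least three $e_k$ equal $2$. We list $(\nu_1,\nu_2)(E,V/E)$ for all graded subspaces $0\ne E\subsetneq V$, each written as the list of its degrees.
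\[
\begin{array}{c|ccc}
V=0112&(1,0)&(2,0)&(2,1)\\\hline
E&1,\ 2,\ 12,\ 012,\ 112&02,\ 11&0,\ 01,\ 011
\end{array}
\]
\[
\begin{array}{c|ccccc}
V=0012&(1,0)&(1,1)&(1,2)&(2,0)&(2,2)\\\hline
E&1,\ 012&0,\ 01&001&2,\ 02,\ 12,\ 002&00
\end{array}
\]
By \eqref{eq:weights} the five pairs add up to $(5,1)$ in the first case and to $(5,2)$ in the second. So each of them has $\nu_1=1$. The sum of the $\nu_2$ is then $0$ in the first case and at least $3$ in the second, a contradiction.
\end{proof}

\subsection{Identifying the fixed component}
\begin{proposition}\label{prop:identify}
The variety $X$ is a model of one of
\[
(1^{n+3};2),\quad(1^a,2^{6-a};3)\ (3\le a\le6),\quad(1,2^4;4),\quad(1,3^4;5),\quad(1,2,3^3;5),\quad(1^2,2^3;4),\quad(1,2^3,3;4).
\]
\end{proposition}

\begin{proof}
In each case we rewrite the graded data as a Schur representation of some quiver. The constructions are reversible and work in families. They therefore give an injective morphism from $X$ to a smooth $n$-dimensional space $\mathcal S(\bd')$, and such a morphism is an open embedding. Note also that $\PP^n$ is a model of $(1^{n+3};2)$, by Lemma~\ref{lem:star}(1) with $s=n+2$.

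If only one degree occurs, then all $\phi_k=0$ and $X\subset\mathcal S(\bd)$. So let $V=V_0\oplus V_1$. For $w=1$, equation \eqref{eq:weights} becomes
\begin{equation}\label{eq:two}
\sum_k\dim E_{k,0}\cdot\dim(V_1/E_{k,1})=\dim V_0\cdot\dim V_1.
\end{equation}
Moreover,
\begin{equation}\label{eq:hom}
\text{no non-zero $f\colon V_0\to V_1$ satisfies $f(E_{k,0})\subset E_{k,1}$ for all $k$,}
\end{equation}
since such an $f$ would be a nilpotent endomorphism of a stable representation. Up to duality there are two cases.

\emph{Case 1: $\dim V_0=1$.} Let $K$ be the set of $k$ with $V_0\subset E_k$. For $k\in K$ we have $\phi_k=0$. By \eqref{eq:two} and \eqref{eq:hom}, the map $V_1\to\bigoplus_{k\in K}V/E_k$ is an isomorphism. If $d=2$, the data are $n+2$ elements of $\Hom(V_0,V_1)$ with sum zero, so $X=\PP^n$.

Let $d\ge3$. For $k\notin K$ we factor $\phi_k$ as $V_0\to F_k\to V_1$. If $E_k\ne V_1$ we take $F_k=E_k$. If $E_k=V_1$ we take $F_k=V_0$, with the identity as first map. The data are then equivalent to the complex
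\[
V_0\longrightarrow\bigoplus_{k\notin K}F_k\longrightarrow\bigoplus_{k\in K}V/E_k.
\]
If $|K|=1$, the second map is surjective by indecomposability. We pass to its kernel $V'$, with the subspaces $V_0$ and $\ker(V'\to F_k)$. If $|K|=2$, we use instead that the first map is injective. We pass to its cokernel $V'$, with the subspaces $F_k$ and $\ker(V'\to V/E_k)$. In both cases all maps into and out of $V'$ have maximal rank, again by indecomposability. As the codimensions of the $E_k$ with $k\in K$ add up to $d-1$, the possibilities are the following.
\[
\begin{array}{cccc|c}
d&n&\dim V/E_k\ (k\in K)&\dim F_k&\bd'\\\hline
3&4&2&1,1,1,1,1&(1,2^5;3)\\
3&4&1,1&1,1,1,1&(1^4,2^2;3)\\
4&4&3&2,2,2,2&(1,3^4;5)\\
4&4&1,2&2,2,2&(2^3,3,4;5)\\
4&3&3&1,2,2,2&(1,2^3,3;4)\\
4&3&1,2&1,2,2&(1,2^3,3;4)
\end{array}
\]
Up to duality all of these are in the list.

\emph{Case 2: $\dim V_0=\dim V_1=2$.} A two-dimensional $E_k$ contributes $0$ to \eqref{eq:two} if it is $V_1$, contributes $4$ if it is $V_0$, and contributes $1$ otherwise. An odd-dimensional $E_k$ contributes $2$ if it lies in or contains $V_0$. Otherwise it contributes $0$, and then $(E_k,\phi_k)$ is recorded by maps $V_0\to L\to V_1$ with $\dim L=1$.

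We go through the lists of contributions with sum $4$, writing those of the odd-dimensional subspaces first. By duality we assume that the first subspace is one-dimensional, and call it $p$. Except in (a), some $E_k$ equals $V_1$, and we use the relation $\sum\phi_k=0$ to eliminate one such $\phi_k$.

(a) $(0;1,1,1,1)$. Here $V_1$ gives a subrepresentation of dimension vector $\be=(1^5;2)$. But $2\be=\bd+\bi_1$, so $\Theta(\be)>0$. This case does not occur.

(b) $(0;4,0,0,0)$. The data are $p\subset V_1$, two maps $\phi,\phi'\colon V_0\to V_1$ and a map $V_0\to p$. If $\phi(u),\phi'(u)\in p$ for some $u\ne0$, then $\CC u\oplus p$ gives a subrepresentation of dimension vector $(1^5;2)$, which is excluded as in (a). So $(\phi,\phi')$ identifies $V_0$ with $L\oplus L$, where $L=V_1/p$. After splitting $V_1=p\oplus L$, what remains is an element of $\Hom(L,p)^6$. Changes of the splitting act by translations along a fixed one-dimensional subspace. Hence $X=\PP^4$.

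(c) $(2;1,1,0,0)$. Write the two subspaces contributing $1$ as $l_i\oplus l_i'$, with $l_i\subset V_0$ and $l_i'\subset V_1$. By \eqref{eq:hom} we have $l_1,l_2\ne p$ and $l_1'\ne l_2'$. So $V_0=p\oplus l_1$ and $V_1=l_1'\oplus l_2'$. The subspace $l_2$ is the graph of a map $l_1\to p$, and the two corresponding $\phi_k$ are maps $p\cong V_0/l_i\to l_i'$. There is one further map $V_0\to V_1$. We get the thin quiver with arrows $l_1\to p$, $p\rightrightarrows l_i'$ and $l_1\to l_i'$. It arises from the chart $K_{3,3}$ of $(1^6;3)$ by contracting two arrows with a common target.

(d) $(2,0;1,1,0)$. We argue as in (c), with the further map replaced by $V_0\to L\to V_1$. We get the thin quiver with an arrow $p\to L$, a source $l_1$ and two sinks $l_i'$, each of these three being joined to $p$ and to $L$. This is a chart for a $2$-star of $(1^6;2)$.

(e) $(2,2;0,0,0)$. If the second odd-dimensional subspace $E$ contained $V_0$, a non-zero map $V_0/p\to E\cap V_1$ would violate \eqref{eq:hom}. So it is a point $p'$, and $V_0=p\oplus p'$ by \eqref{eq:hom}. The data are two maps from each of $p$ and $p'$ to $V_1$. This is the chart for the triangle of $(1^2,2^3;4)$.

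(f) $(0,0;4,0,0)$. The data are $V_0\to V_1$, $V_0\to L\to V_1$ and $V_0\to L'\to V_1$. We replace $V_0$ by the cokernel of the injection $V_0\to V_1\oplus L\oplus L'$. This gives the chart for a $2$-star of $(1^2,2^3;4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We have to remove three vectors from Proposition~\ref{prop:identify}. Suppose that the points of two divisors have subrepresentations of dimension vectors $\be$ and $\bd-\be$ respectively. Then one of the two is unstable for any given generic $\Theta$. By Lemma~\ref{lem:model}, every boundary contains one of them.

For $(1^3,2^3;3)$ this applies to the divisor $[123]$ and its dual, with the vectors $(1^6;2)$ and $(0^3,1^3;1)$. So $X$ is a model of the chart $K_{3,3}$, and hence of $(1^6;3)$.

Now consider $(1,e,2^3;4)$ with $e\in\{1,3\}$. Let $p$ be the first subspace and $E_1,E_2,E_3$ the lines. The observation applies to $D=D(p;E_1,E_2,E_3)$ and its image under a symmetry. For $e=1$ the symmetry exchanges the two points, and the vectors are $(1,0,1^3;2)$ and $(0,1,1^3;2)$. For $e=3$ it is duality, and the vectors are $(1,1,1^3;2)$ and $(0,2,1^3;2)$. So we may assume that $D$ is in the boundary, and use Lemma~\ref{lem:frame}.

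For $e=3$ the chart is that of a $2$-star of $(1^6;2)$. For $e=1$ we record the second point $p'$ as a source and get the thin quiver $p'\to L_i\to p$, $p'\to p$. Depending on the sign of the stability parameter at $L_i$, one of the two arrows at $L_i$ is non-zero on the whole stable locus. Contracting these three arrows leaves four parallel arrows, so $X=\PP^3$.
\end{proof}

\section{Classification of Fano fourfolds}\label{sec:classification}
\subsection{Boundary divisors}
We write $p,E_1,\dots,E_4$ for the subspaces of $(1,2^4;4)$, we write $p,P_1,\dots,P_4$ for those of $(1,3^4;5)$, and $p,L,P_1,P_2,P_3$ for those of $(1,2,3^3;5)$. For $(1,3^4;5)$, let $D_k$ be the divisor where a line in $P_k$ meets the other three planes. After duality it is $D(P_k^\perp;(P_l^\perp)_{l\ne k})$. For $(1,2,3^3;5)$, let $F$ be the divisor where some plane meets $L$ and shares a line with each $P_k$.

\begin{lemma}\label{lem:divisors}
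For the dimension vectors in Theorem~\ref{thm:reduction}, every boundary divisor is an $H_{kl}$ or, up to permutation, one of the following:
\[
\begin{array}{ll}
d=3\colon&[123],\\
(1,2^4;4)\colon&D(p;E_1,E_2,E_3),\\
(1,3^4;5)\colon&D(p;P_1,P_2,P_3,P_4),\ D_1,\\
(1,2,3^3;5)\colon&D(p;L,P_1,P_2),\ F.
\end{array}
\]
The six vectors in \eqref{eq:six} satisfy the hypotheses of Lemma~\ref{lem:fano}.
\end{lemma}

\begin{proof}
Let $D$ be an unstable prime divisor for a generic $\Theta$ admitting stable representations. Then $\Theta(\bi_k)>0$ for all $k$. For general $M\in D$ choose a subrepresentation $U$ maximising $\Theta$, of dimension vector $\be=(a_1,\dots,a_m;r)$. By maximality $U$ consists of a subspace $0\ne W\subsetneq V$ and the intersections $W\cap E_k$. Also by maximality, $\Theta$ is both $\ge0$ and $\le0$ on the image of any map $U\to M/U$. Hence $\Hom(U,M/U)=0$.

The pairs formed by a representation and a subrepresentation of dimension vector $\be$ make up an irreducible variety of dimension $\dim R+\langle\be,\bd-\be\rangle$ \cite[\S3]{Sch92}. Its image in $R$ contains $D$ and is unstable, so it equals $D$. The point $U$ is isolated in its fibre, whose tangent space is $\Hom(U,M/U)$. Thus $\langle\be,\bd-\be\rangle=-1$, that is,
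\[
\sum_ka_kb_k=r(d-r)+1,\qquad\text{where }b_k=d-r-e_k+a_k=\dim V/(W+E_k)\ge0.
\]
For $d=2$ this says that two points coincide. For $d=3$ and $r=1$ a point can contribute $2$ and a line $1$; for $r=2$ it is the other way round. The sum is $3$ and there are at most two lines, so either a point lies on a line or three points are collinear. For $d=4,5$ the possible non-zero values of $a_kb_k$ are as follows.
\[
\begin{array}{c|ccc|cccc}
(d,r)&(4,1)&(4,2)&(4,3)&(5,1)&(5,2)&(5,3)&(5,4)\\\hline
\text{point}&3&2&1&4&3&2&1\\
\text{line}&2&1,4&2&3&2,6&1,4&2\\
\text{plane}&&&&2&1,4&2,6&3\\\hline
\text{required sum}&4&5&4&5&7&7&5
\end{array}
\]
Up to permutation this gives the following solutions $\be$, with the resulting divisor on the right.
\[
\begin{array}{l|l|l}
(1,2^4;4)&(0,1,1,0,0;1),\ (0,2,1,0,0;2),\ (0,2,2,1,1;3)&H_{kl}\\
&(1,1,1,1,0;2)&D(p;E_1,E_2,E_3)\\\hline
(1,3^4;5)&(1,1,1,1,1;2)&D(p;P_1,\dots,P_4)\\
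&(0,2,1,1,1;2)&D_1\\
&(1,2,0,0,0;2)&\text{none}\\\hline
(1,2,3^3;5)&(0,1,1,0,0;1),\ (0,1,2,1,0;2),\ (0,2,1,0,0;2)&H_{kl}\\
&(0,1,3,1,1;3),\ (0,2,3,2,2;4)&H_{kl}\\
&(1,1,1,1,0;2),\ (1,1,2,2,1;3)&D(p;L,P_1,P_2)\\
&(0,1,2,2,2;3)&F\\
&(1,0,2,0,0;2)&\text{none}
\end{array}
\]
In the rows marked ``none'' we have $p\subset P_1$, a condition of codimension two. For $(1,1,2,2,1;3)$, the line joining $p$ to $W\cap L$ meets $P_1$ and $P_2$.

Up to a positive factor, $\Theta_\can(\be)$ is $\frac1r\sum a_k-\frac1d\sum e_k$. For the six vectors $\sum e_k$ is coprime to $d$, so $\Theta_\can$ is generic. The first four are amply stable by \cite[\S4.2]{BR}. The last two have Schur representations, as the charts in Lemma~\ref{lem:repeat} below show. Hence they have $\Theta_\can$-stable representations \cite[Theorem~6.1]{Sch92}. In the table, $\frac1r\sum a_k$ is at most $\frac52<\frac{13}5$ for $(1,3^4;5)$ and at most $\frac73<\frac{12}5$ for $(1,2,3^3;5)$. So no divisor is $\Theta_\can$-unstable.
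\end{proof}

For $d\ge4$, the divisors other than the $H_{kl}$ lead back to $d\le3$.

\begin{lemma}\label{lem:repeat}
Each of the following divisors has the same chart as the indicated entry of Table~\ref{tab:stars}:
\[
D(p;E_1,E_2,E_3)\colon\mathsf B_2,\qquad D(p;L,P_1,P_2)\colon\mathsf C_2,\qquad D_1\colon\mathsf C_2',\qquad D(p;P_1,\dots,P_4)\colon\mathsf A_\triangle,\qquad F\colon\mathsf A_3.
\]
\end{lemma}

\begin{proof}
In the first three cases Lemma~\ref{lem:frame} gives an arrow $W\to V/E$ and three sources joined to both of its ends. This is the chart of a $2$-star with $m=6$. The dimensions $(W,V/E;L_1,L_2,L_3)$ are $(1,2;1,1,1)$, $(1,2;2,1,1)$ and $(2,1;1,1,1)$, as required. In the fourth case the lemma gives the thin quiver $L_i\rightrightarrows p$ with $i=1,\dots,4$.

For $F$, let $\{i,j,k\}=\{1,2,3\}$. On a big open set the $q_i=P_j\cap P_k$ are three non-collinear points. They span the only plane sharing a line with each $P_i$, because two lines in a plane meet. So off $F$ we have
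\[
V=L\oplus q_1\oplus q_2\oplus q_3,\qquad P_i=q_j\oplus q_k\oplus l_i,\qquad l_i\subset L\oplus q_i.
\]
The conditions $P_i+P_j=V$ say that the $l_i$ project to three distinct points of $L$. These identify $L$ with $O\oplus O$ for a one-dimensional space $O$, and $l_i$ becomes the graph of a map $O\to q_i$. Adding $p$, we get the thin quiver
\begin{equation}\label{eq:F}
p\rightrightarrows O\to q_i,\qquad p\to q_i\qquad(i=1,2,3).
\end{equation}
It is opposite to the chart of a $3$-star of $(1^7;2)$.
\end{proof}

\subsection{Moduli spaces with a stable point}
\begin{proposition}\label{prop:list}
The Fano models of $(1^6;3)$ and of the vectors in \eqref{eq:six} are the varieties in Tables~\ref{tab:stars} and~\ref{tab:toric}, with the invariants given there.
\end{proposition}

\begin{proof}
For the vectors in \eqref{eq:six}, the Fano models are the $X_I$ with $I$ contractible, by Lemmas~\ref{lem:model} and~\ref{lem:fano}. Suppose that $I$ consists of divisors $H_{kl}$. By Lemma~\ref{lem:star}(3) any two of these edges meet, so $I$ is a star or a triangle. This gives Table~\ref{tab:stars}, with the invariants computed in Lemma~\ref{lem:star}.

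Suppose that $I$ contains another divisor. If $d\ge4$, Lemma~\ref{lem:repeat} shows that $X_I$ is also a model of $(1^7;2)$, $(1^5,2;3)$ or $(1^4,2^2;3)$. If $d=3$, then $X_I$ is a model of the quiver $T$ in \eqref{eq:T}. Unstable loci of thin quivers are unions of coordinate subspaces, so its boundary there is a set $J$ of arrows. Conversely, every contractible $J$ gives a Fano model $\mathsf T_J$, by Lemma~\ref{lem:fano} for $(1^5,2;3)$.

Invariants such as $a_jc_j/a_ic_i$ and $a_jb_i/a_ib_j$ show that $J$ contains no pair $a_ic_i$, $b_ic_i$ or $a_ib_j$ with $i\ne j$. Up to symmetry, the maximal sets without such pairs are
\[
c_1c_2c_3,\qquad a_1a_2a_3,\qquad a_1a_2c_3,\qquad a_1b_1c_2c_3.
\]
Contracting any of them leaves an acyclic quiver, so they are contractible. Their subsets form $13$ orbits under the symmetries of $T$. The set $a_1b_1c_2c_3$ gives $\PP^4=\mathsf A_6$, and $a_1a_2a_3$ gives $\PP^2\times\PP^2=\mathsf T_{c_1c_2c_3}$. The other eleven orbits form Table~\ref{tab:toric}. The invariants come from Theorem~\ref{thm:happel} for the contracted quivers.

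Finally let $X_I$ be a Fano model of $(1^6;3)$. The invariants $[124][135]/[123][145]$ and $[124][356]/[123][456]$ show that any two triples in $I$ share two indices. So all triples in $I$ contain a fixed pair, or all lie in a fixed quadruple. If $|I|=4$, contracting three arrows of $K_{3,3}$ gives $\PP^2\times\PP^2$ in both cases.

Otherwise we may assume that $I$ is contained in $\{[123],[124],[125]\}$ or in $\{[123],[124],[134]\}$. Take $p_2,\dots,p_5$ distinct on a line, and $p_1=p_6$ off that line. This configuration lies in $R_I$ and is $\Theta_\can$-polystable. Its local quiver \cite{AL} is thin, with two vertices, two arrows in each direction and one loop. By Luna's slice theorem, $X_I$ is \'etale locally at this point the product of $\mathbb A^1$ and a threefold node. This contradicts smoothness.
\end{proof}

\begin{proposition}\label{prop:distinct}
The $41$ varieties in Tables~\ref{tab:stars} and~\ref{tab:toric} are pairwise non-isomorphic.
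\end{proposition}

\begin{proof}
We separate entries with equal $(\rho,\mathrm h^0(\mathrm T))$ by the varieties to which they contract.

All $\mathsf B_s$ contract to $\Gr(2,4)$. So do $\mathsf K_0,\mathsf K_1,\mathsf K_2$ and $\mathsf K_\triangle$. Indeed, in the chart of $D(p;E_1,E_2,E_3)$ the arrow $L_i\to p$ vanishes when the other two lines meet, and contracting these three arrows gives $\Gr(2,4)$. On the other hand, the previous proof shows that $\PP^4$ is the only model of rank one of $(1^7;2)$, $(1^4,2^2;3)$, $(1,3^4;5)$ and $(1,2,3^3;5)$. This leaves the following comparisons.
\begin{itemize}
\item $\mathsf N_0$ contracts to $\mathsf N_1$, whereas the contractions of $\mathsf P$ of rank four are $\mathsf A_\triangle$ and $\mathsf C_2'$.
\item $\mathsf C_2$ contracts to $\mathsf C_3$, whereas every proper contraction of $\mathsf C_2'$ is a model of $T$.
\item $\mathsf A_3$ contracts to $\PP^4$, and $\mathsf A_\triangle$ does not.
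\item $\mathsf N_3$ contracts to $\PP^4$, since its boundary consists of the arrows $O\to q_i$ in \eqref{eq:F}. We saw that $\mathsf K_\triangle$ contracts to $\Gr(2,4)$. But $\mathsf K_3$ has no proper contraction. To see this, let $\Delta_k$ be the divisor $D(p;\dots)$ omitting $E_k$; its equation is linear in the Pl\"ucker coordinates of each of the other three lines. The $3$-star contains some $H_{kl}$, and for $k'\ne k,l$ the function $\Delta_{k'}H_{k'l}/\Delta_kH_{kl}$ is a non-constant invariant.
\item $\mathsf T_{c_1c_2}$ contracts to both $\PP^4$ and $\PP^2\times\PP^2$, while $\mathsf T_{a_1b_1}$ contracts only to the first and $\mathsf T_{a_1a_2}$ only to the second.
\item $\mathsf T_{a_1}$ contracts to $\mathsf T_{a_1a_2}$, and $\mathsf T_{c_1}$ does not.
\item Of the three entries with invariants $(2,18)$, only $\mathsf T_{a_1b_1c_2}$ maps onto $\PP^1$, and only $\mathsf T_{a_1a_2c_3}$ does not contract to $\PP^4$.\qedhere
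\end{itemize}
\end{proof}

Together with Theorem~\ref{thm:reduction} and Lemma~\ref{lem:model}, this proves part (1) of Theorem~\ref{thm:all}. It also proves the classification in Theorem~\ref{thm:six}. Under its hypotheses $\M(\bd)$ is a smooth Fano fourfold, and a small generic perturbation of $\Theta_\can$ does not change the stable locus. So $\mathrm h^0(\mathrm T)=0$ by \eqref{eq:happel}. Exactly six entries of the tables have this property, namely those in \eqref{eq:six}. Being Fano, they have finite automorphism groups.

\subsection{Products}
\begin{lemma}\label{lem:low}
The smooth Fano moduli spaces of dimension $1$, $2$ or $3$ for subspace quivers which have a stable point are $\PP^1$, the six del Pezzo surfaces of degree at least $5$, and $\PP^3$, $\Bl_{\rm pt}\PP^3$, $(\PP^1)^3$.
\end{lemma}

\begin{proof}
A one-dimensional moduli space is normal, projective and unirational, so it is $\PP^1=\M(1^4;2)$. In the other dimensions we use Theorem~\ref{thm:reduction}. A model of $(1^5;2)$ has Picard rank at most $5$. Conversely, the quintic del Pezzo surface $\M(1^5;2)$ contracts to each del Pezzo surface of degree at least $5$.

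A Fano model of $(1^6;2)$ is $X_I$ for a star or a triangle $I$, by Lemmas~\ref{lem:star} and~\ref{lem:divisors}. If $I\subset\{H_{12},H_{13},H_{14}\}$, the polystable configuration $p_1=p_5=p_6\ne p_2=p_3=p_4$ lies in $R_I$. It gives a node of $X_I$, as in the proof of Proposition~\ref{prop:list}. The $4$-star, the $5$-star and the triangle give $\Bl_{\rm pt}\PP^3$, $\PP^3$ and $(\PP^1)^3$.
\end{proof}

\begin{lemma}\label{lem:product}
Suppose that $\M^{\Theta'}(e'_\bullet;d')$ and $\M^{\Theta''}(e''_\bullet;d'')$ have stable points, and that $\Theta'$ and $\Theta''$ are positive at the sources. Then their product is a moduli space for a subspace quiver.
\end{lemma}

\begin{proof}
On the subspace quiver with $m'+m''+1$ sources, consider
\[
\alpha=(e'_\bullet,\,0,\dots,0,\,d';\,d'),\qquad\beta=(d'',\dots,d'',\,e''_\bullet,\,0;\,d'').
\]
Let $\Theta$ agree with $\Theta'$ and $\Theta''$ on the first $m'+m''$ sources, and fix its other two values by $\Theta(\alpha)=\Theta(\beta)=0$. Its value at the last source is $\sum\Theta'(\bi_k)(1-e_k'/d')+\sum\Theta''(\bi_k)e_k''/d''>0$. Adding zero or full subspaces does not affect stability, so $\M^\Theta(\alpha)$ and $\M^\Theta(\beta)$ are the two given spaces. In a general configuration of dimension vector $\alpha+\beta$, the last subspace cuts out a general subrepresentation of dimension vector $\alpha$, with general quotient. Now apply Theorem~\ref{thm:DW}.
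\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $X$ be a smooth Fano fourfold which is a moduli space for a subspace quiver, and decompose it by Theorem~\ref{thm:DW}. Each factor is smooth and Fano. A smooth symmetric power with $c_i\ge2$ comes from a point or a curve, so it is a projective space. By Lemma~\ref{lem:low}, $X$ is therefore one of the $41$ varieties or one of the listed products. All these products occur by Lemma~\ref{lem:product}. There are $21+2$ of them, and they are distinguished by their indecomposable factors.

The products have $(\rho,\mathrm h^0(\mathrm T))$ equal to $(2,18)$, $(3,15)$ or $(\rho,20-2\rho)$. Apart from $\PP^2\times\PP^2$ and $(\PP^1)^4$, the entries of the tables with such invariants are $\mathsf A_3$ and the three with $(2,18)$. The latter are not $\PP^1\times\PP^3$, as they have birational extremal contractions. The variety $\mathsf A_3$ contracts to $\PP^4$. A product of Fano varieties does not, since its image under a complete linear system is the product of images of the factors. The total is $41+23-2=62$.
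\end{proof}

\section{The varieties $\M(1,3^4;5)$ and $\M(1,2,3^3;5)$: planes and a scroll}\label{sec:geometry}
It remains to prove the two descriptions in Theorem~\ref{thm:six}. We use that a birational map between smooth Fano varieties which is an isomorphism in codimension one is an isomorphism, since it identifies the anticanonical rings.

\begin{proposition}
The variety $\mathsf P=\M(1,3^4;5)$ is the graph $\Gamma\subset\PP^4\times(\PP^1)^4$ of the projections from four general planes.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:repeat}, $\mathsf P$ contracts to $\mathsf C_2'$. In the chart \eqref{eq:T} the boundary of $\mathsf C_2'$ becomes $a_1b_1$. So we can contract further to $\mathsf T_{a_1b_1c_2}=\Bl_{\rm plane}\PP^4$, and then to $\PP^4$. The boundary of this $\PP^4$ has four elements. It does not contain $D(p;P_1,\dots,P_4)$, whose chart gives $(\PP^1)^4$. Hence it is $\{D_1,\dots,D_4\}$.

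By symmetry, each $D_k$ is then the exceptional divisor over a plane in $\PP^4$. A projectivity preserving these four planes induces an automorphism of $\mathsf P$, so their stabiliser in $\PGL_5$ is finite. As $\dim\PGL_5=24=\dim\Gr(3,5)^4$, the planes are general.

The graph $\Gamma$ is a general complete intersection of four divisors of bidegree $(1,1)$. It is smooth, with anticanonical bundle $\mathcal O(1,1,1,1,1)$, so it is Fano. Its exceptional divisors over $\PP^4$ are those over the four planes. Thus $\mathsf P\cong\Gamma$.
\end{proof}

\begin{proposition}
The variety $\mathsf N_3$ is the blowup of $\PP^4$ along a smooth cubic scroll $S$. The variety $\mathsf N_0=\M(1,2,3^3;5)$ is the blowup of the Fano model of $\Bl_{q_1,q_2,q_3}\PP^4$ along the transform of $S$, where the $q_i$ are general points of $S$.
\end{proposition}

\begin{proof}
In the chart of $\mathsf N_3$ we have $V=P_1\oplus L$. The planes $P_2,P_3$ are graphs of maps $A,B\colon P_1\to L$, and $p$ is spanned by a vector $(v,w)$. On a big open set, $(A,B)$ embeds $P_1$ as the kernel of a linear form $(\xi_1,\xi_2)$ on $L\oplus L$, and $(Av,Bv,w)\colon\CC^3\to L$ is surjective, with kernel $z\in\PP^2$. The data are equivalent to $z$ together with the non-zero matrix
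\[
M=\begin{pmatrix}\xi_1(Av)&\xi_1(Bv)&\xi_1(w)\\\xi_2(Av)&\xi_2(Bv)&\xi_2(w)\end{pmatrix}
\]
up to a scalar, subject to $Mz=0$ and $M_{11}+M_{22}=0$. These pairs $(M,z)$ form the blowup of $\PP^4=\{M_{11}+M_{22}=0\}$ along the smooth cubic scroll $S=\{\operatorname{rk}M=1\}$. It has anticanonical bundle $\mathcal O(3,1)$, so it is Fano and equals $\mathsf N_3$. For fixed general $L,P_1,P_2,P_3$ the entries of $M$ are linear in $p$, so this $\PP^4$ is $\PP(V)$.

The three boundary divisors of $\mathsf N_3$ are the arrows $\gamma_i\colon O\to q_i$ in \eqref{eq:F}. Write $u_1,u_2\colon p\to O$ and $t_i\colon p\to q_i$ for the other arrows. The map to $\PP(V)$ is $(u_1:u_2:t_1/\gamma_1:t_2/\gamma_2:t_3/\gamma_3)$. So $\gamma_i=0$ is the exceptional divisor over the point $q_i=P_j\cap P_k$. At $p=q_i$ two of the equations $w=0$, $w=Av$, $w=Bv$ hold. Then $M$ has rank one, so $q_i\in S$.

Thus the exceptional divisors of $\mathsf N_0\dashrightarrow\PP^4$ are those over $S$ and over the $q_i$. The projectivities preserving $S$ form a six-dimensional group. Those fixing the $q_i$ act on $\mathsf N_0$, so they form a finite group. Hence $(q_1,q_2,q_3)$ lies in the open orbit of $S^3$. For such general points the blowup in the statement is a smooth Fano fourfold, by \cite[Proposition~1.9(i)]{CS} with $r=2$. It is isomorphic to $\mathsf N_0$ in codimension one, and hence isomorphic to it.
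\end{proof}

\end{document}
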